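# The sharp threshold for sampling the Ising model with probabilistic cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procacci, Scoppola and Scoppola proved that the invariant measure of a parallel dynamics with inertia $q$ approaches the planar Ising measure in total variation, provided the temperature is very low and $\delta^2|\Lambda|\to0$, where $\delta=e^{-2q}$. We compute the limit of this distance at every temperature and for every choice of $\delta$. Away from the critical point, their condition is necessary and sufficient in every dimension $d\ge2$. At the planar critical point it is not sufficient. The correct condition there is $\delta^2|\Lambda|\log|\Lambda|\to0$, and we find the limiting distance with explicit constants.

## 1. Introduction

### 1.1 The models

Let $d\ge2$, $J>0$, $h\ge0$, $\Lambda=\{1,\dots,L\}^d$ and $N=L^d$. For periodic boundary conditions, $E$ is the edge set of the torus. For plus boundary conditions, $E$ is the set of edges of $\mathbb Z^d$ meeting $\Lambda$, and all spins outside $\Lambda$ equal $+1$. Write $\sigma_e=\sigma_x\sigma_y$ for $e=xy$, and set
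$$
\mathcal E=\sum_{e\in E}\sigma_e,\qquad U=J\mathcal E+h\sum_{x\in\Lambda}\sigma_x,\qquad \mu_\beta\propto e^{\beta U}.
$$
The target Gibbs measure is $\mu=\mu_1$. We write $\mu^+$ for the infinite-volume plus state and $J_c$ for the critical coupling.

For $q\ge0$ let
$$
W(\sigma,\tau)=\exp\Big\{B(\sigma,\tau)+\frac h2\sum_{x\in\Lambda}(\sigma_x+\tau_x)+q\sum_{x\in\Lambda}\sigma_x\tau_x\Big\},
$$
where $B$ is one of the following.

- **Symmetric model (S)**, periodic or plus: $B=\frac J2\sum_{xy\in E}(\sigma_x\tau_y+\sigma_y\tau_x)$.
- **Oriented model (O)**, periodic: $B=J\sum_x\sum_{k=1}^d\tau_x\sigma_{x-e_k}$.

The kernel $P(\sigma,\tau)\propto W(\sigma,\tau)$ updates all spins independently, so it is a probabilistic cellular automaton (PCA). Put
$$
\delta=e^{-2q}\in(0,1],\qquad \pi_\delta(\sigma)\propto\sum_\tau W(\sigma,\tau).
$$
In case (S), $\pi_\delta$ is the reversible measure of $P$. In case (O) it is the invariant measure of the shaken dynamics [4]. For $d=2$ and $h=0$ it is also the invariant measure of the irreversible PCA $P$ [1, 3]. Thus all three dynamics of [1] are included. One step flips of order $\delta N$ spins, so one wants $\delta$ as large as possible.

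Changing $\tau_x$ from $\sigma_x$ to $-\sigma_x$ multiplies $W$ by $\delta\phi_x(\sigma)$, where
$$
\phi_x=\exp\Big(-J\sum_{e\ni x}\sigma_e-h\sigma_x\Big)\ \text{ in (S)},\qquad
\phi_x=\exp\Big(-2J\sum_{k}\sigma_x\sigma_{x-e_k}-h\sigma_x\Big)\ \text{ in (O)}.
$$
Hence, as observed in [1, 2],
$$
\pi_\delta\propto e^{X}\mu,\qquad X=\sum_{x\in\Lambda}\log(1+\delta\phi_x).\tag{1.1}
$$

### 1.2 Previous results

The condition $\delta^2N\to0$ was known to imply $\|\pi_\delta-\mu\|_{TV}\to0$ in the following cases.

- At sufficiently high temperature, by Dai Pra, Scoppola and Scoppola [2].
- For $d=2$, $h=0$ and large $J$, by Procacci, Scoppola and Scoppola [1]. Their proof requires $e^{2J}>4e\,3^{3/2}$, that is $J>2.017\ldots$, whereas the critical coupling is $0.4406\ldots$
- For (O) with $d=2$, an external field and large $J$, by Apollonio, D'Autilia, Scoppola, Scoppola and Troiani [4, §3.1].

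The paper [3] treats a regime in which $J$ grows with $L$. At a general temperature, the only sufficient condition I know of is $\delta N\to0$, which is immediate from (1.1); compare [5].

### 1.3 The new result

Let $\operatorname{erf}(t)=\frac2{\sqrt\pi}\int_0^te^{-s^2}ds$.

**Theorem.** *Fix $d\ge2$, $J>0$, $h\ge0$ and one of the models above. The following estimates hold as $L\to\infty$, uniformly in $\delta\in(0,1]$.*

**(a)** *If $(J,h)\ne(J_c,0)$, then $v=\sum_{x\in\mathbb Z^d}\operatorname{Cov}_{\mu^+}(\phi_0,\phi_x)$ lies in $(0,\infty)$, and*
$$
\|\pi_\delta-\mu\|_{TV}=\operatorname{erf}\Big(\delta\sqrt{vN/8}\Big)+o(1).
$$
*In particular, the distance tends to $0$ if and only if $\delta^2N\to0$.*

**(b)** *If $d=2$ and $(J,h)=(J_c,0)$, then*
$$
\|\pi_\delta-\mu\|_{TV}=\operatorname{erf}\Big(\kappa\,\delta L\sqrt{(\log L)/\pi}\Big)+o(1),
$$
*where*
$$
\kappa=\frac{1+\sqrt2-\sqrt2/\pi}{(1+\sqrt2)^2}\ \text{ for (S)},\qquad \kappa=\frac1{\sqrt2}\ \text{ for (O)}.
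$$
*In particular, the distance tends to $0$ if and only if $\delta^2L^2\log L\to0$.*

This settles the problem of [1] completely in its original planar setting. In dimensions $d\ge3$ the single point $(J_c,0)$ remains open, although Proposition 2 and Lemma 3 below give bounds there too.

The proof uses no cluster expansion. Section 3 shows that, at any temperature, passing from $\mu$ to $\pi_\delta$ lowers correlations by no more than a temperature increase of order $\delta$ does. This reduces the theorem to three statements about the ordinary Ising model, which are proved in Sections 4 and 5.

## 2. Notation and standard tools

Constants $c,C>0$ depend only on $d,J,h$ unless indicated otherwise, and $L$ is large. Let $B_n(x)=x+\{-n,\dots,n\}^d$ and $B_n=B_n(0)$. We write $\sigma_A=\prod_{x\in A}\sigma_x$, and $\langle f;g\rangle$ for a covariance.

We use freely the Griffiths, GHS, FKG and Simon–Lieb inequalities, the switching lemma, and the Markov and monotonicity properties of the random-cluster model [6, 7]. We also need three further standard facts.

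**Ginibre's inequality** [8]. If $\sigma,\sigma'$ are independent samples of a ferromagnet with nonnegative fields, then every product of factors $\sigma_A-\sigma'_A$ has nonnegative expectation.

**Newman's inequality** [9]. Suppose the variables $\xi_i$ satisfy the FKG inequality, and $f,g$ have Lipschitz constants $l_i,l_i'$ in $\xi_i$. Then
$$
|\operatorname{Cov}(f,g)|\le\sum_{i,j}l_il'_j\operatorname{Cov}(\xi_i,\xi_j).\tag{2.1}
$$

**The Edwards–Sokal coupling.** Let $h=0$ and $p=1-e^{-2J}$. Given $\sigma$, open the edges independently, with $\omega_e=1$ having probability $p(1+\sigma_e)/2$. Then $\omega$ has the random-cluster (FK) law $\mathbf P$ with cluster weight $2$, periodic or wired. Write $\mathbf P_\infty$ for the FK measure on $\mathbb Z^d$, and $\mathbf P^0_n,\mathbf P^1_n$ for the free and wired measures on $B_n$. For an edge $e$ at the origin, set
$$
\Delta(n)=\mathbf P^1_n(\omega_e=1)-\mathbf P^0_n(\omega_e=1).
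$$

Let $F$ be a polynomial in the variables $\sigma_e$ that is affine in each of them. Define $\widehat F(\omega)$ by substituting $2\omega_e/p-1$ for $\sigma_e$. Then $\mathbf E[\widehat F\mid\sigma]=F$.

Conditional independence has two consequences. First, $\operatorname{Cov}(F,G)=\operatorname{Cov}(\widehat F,\widehat G)$ if $F$ and $G$ involve disjoint sets of edges. Second, if $F=\sum_{x\in\Lambda}F_x$, where the $F_x$ are uniformly bounded functions of the edges at $x$, then
$$
\|\widehat F-F\|_2=O(\sqrt N).\tag{2.2}
$$
These statements also hold in infinite volume.

## 3. Comparison with a change of temperature

This section is valid for all $J>0$ and $h\ge0$.

A *bond* is an edge of $E$ or, when $h>0$, also a site of $\Lambda$. So $U$ is a positive combination of the bond variables $\sigma_b$. For a set $S$ of bonds put $\sigma_S=\prod_{b\in S}\sigma_b$.

A *local sum of size $m$* is a function $G=\sum_{x\in\Lambda}g_x$, where $g_x$ is a function of the bond variables at $x$, and $|g_x|\le m$ for all values $\pm1$ of these variables. It has an expansion
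$$
G=\sum_{x,S}c_{x,S}\,\sigma_S,\qquad |c_{x,S}|\le m,
$$
where $S$ runs over sets of bonds at $x$. The function $\Sigma=\sum_{x,S}\sigma_S$ is itself a local sum of size $C$.

Let $\pi_{\beta,s}$ be the measure $\pi_s$ with $(J,h)$ replaced by $(\beta J,\beta h)$, and let $\pi_{\beta,0}=\mu_\beta$. The next lemma is an infinitesimal form of an inequality of Lebowitz [10].

**Lemma 1.** *Let $\langle\cdot\rangle=\pi_{\beta,s}$ with $\beta\in[\frac12,1]$ and $s\in[0,\frac12]$. For every $A\subset\Lambda$ and every local sum $G$ of size $m$,*
$$
|\langle\sigma_A;G\rangle|\le Cm\langle\sigma_A;U\rangle,\qquad
\langle\Sigma;U\rangle\le C\langle U;U\rangle,\qquad
\langle G;G\rangle\le Cm^2\langle U;U\rangle .
$$

*Proof.* By continuity we may assume $s>0$. Then $\pi_{\beta,s}$ is the $\sigma$-marginal of a ferromagnet in the variables $(\sigma,\tau)$.

We first note that $\langle\sigma_b\rangle\ge c$ for every bond. For an edge $xy$ with both ends in $\Lambda$, the ferromagnet contains a path $\sigma_x,\tau_y,\sigma_y$, possibly after exchanging $x$ and $y$. Its couplings are at least $J/4$ and $\frac12\log2$, so Griffiths' inequality gives the bound. Every other bond variable is a single spin subject to a field of strength at least $c$.

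Next, expand Ginibre's inequality for $(\sigma_A-\sigma_A')(\sigma_S-\sigma_S')(\sigma_b-\sigma_b')^2$, using $(\sigma_b-\sigma_b')^2=2(1-\sigma_b\sigma_b')$. This gives
$$
\langle\sigma_b\rangle\,\langle\sigma_A;\sigma_S\sigma_b\rangle\le\langle\sigma_A;\sigma_S\rangle+\langle\sigma_S\sigma_b\rangle\,\langle\sigma_A;\sigma_b\rangle .
$$
All these covariances are nonnegative. By induction, for $|S|\le2d+1$,
$$
0\le\langle\sigma_A;\sigma_S\rangle\le C\sum_{b\in S}\langle\sigma_A;\sigma_b\rangle .
$$
Summing over the expansion of $G$ proves the first claim. Taking $G=\Sigma$ and $\sigma_A=\sigma_b$, and summing over $b$, proves the second. Finally, the first claim gives $\langle G;G\rangle\le Cm^2\langle\Sigma;U\rangle$, which proves the third. ∎

We now trade one parameter against another, in the manner of Aizenman and Grimmett [11]. Write $H(\cdot|\cdot)$ for relative entropy.

**Proposition 2.** *There is $K\ge1$, independent of $L$, such that for $\delta\le1/(2K)$ and all $A\subset\Lambda$,*
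$$
\mu_{1-K\delta}(\sigma_A)\le\pi_\delta(\sigma_A)\le\mu(\sigma_A).\tag{3.1}
$$
*Moreover,*
$$
H(\pi_\delta|\mu)+H(\mu|\pi_\delta)\le C\delta\,\big[\mu(U)-\mu_{1-K\delta}(U)\big].\tag{3.2}
$$

*Proof.* By Griffiths' inequality, $\pi_\delta(\sigma_A)$ increases with $q$. Its limit as $q\to\infty$ is $\mu(\sigma_A)$, which gives the upper bound in (3.1).

For the lower bound, follow the path $\beta(s)=1-K(\delta-s)$, $0\le s\le\delta$. It joins $\mu_{1-K\delta}$ to $\pi_\delta$. By (1.1), $\pi_{\beta,s}$ has log-weight $\beta U+\sum_x\log(1+s\phi_x^\beta)$. Therefore
$$
\frac{d}{ds}\pi_{\beta(s),s}(\sigma_A)=K\langle\sigma_A;U\rangle+\Big\langle\sigma_A;\sum_x\frac{\phi_x^\beta\,(1+Ks\log\phi_x)}{1+s\phi_x^\beta}\Big\rangle .
$$
Since $Ks\le\frac12$, the last sum is a local sum whose size is bounded independently of $K$. By Lemma 1, the derivative is nonnegative once $K$ is large enough. This proves (3.1).

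The left side of (3.2) equals $\pi_\delta(X)-\mu(X)$, and $X$ is a local sum of size $C\delta$. Applying (3.1) to each term of its expansion gives
$$
\pi_\delta(X)-\mu(X)\le C\delta\,[\mu(\Sigma)-\mu_{1-K\delta}(\Sigma)]=C\delta\int_{1-K\delta}^1\operatorname{Cov}_{\mu_\beta}(\Sigma,U)\,d\beta .
$$
By Lemma 1 the integrand is at most $C\operatorname{Var}_{\mu_\beta}(U)=C\frac d{d\beta}\mu_\beta(U)$. ∎

Put $\Phi=\sum_{x\in\Lambda}\phi_x$.

**Lemma 3.** *We have $\operatorname{Var}_\mu(\Phi)\ge cN$. For all $\delta\in(0,1]$, we have $\|\pi_\delta-\mu\|_{TV}\ge1-Ce^{-c\delta^2N}$.*

*Proof.* Choose $I\subset\Lambda$ with $|I|\ge cN$ such that the boxes $B_2(x)$, $x\in I$, are disjoint and lie in $\Lambda$. Given the spins outside $I$, the spins in $I$ are independent under both measures. Each $\phi_y$ depends on at most one of them.

Call $x\in I$ *good* if all other spins in $B_2(x)$ are $+1$. Under $\mu$ this has conditional probability at least $c$, whatever the spins outside $B_2(x)$. So there are at least $c_1N$ good sites, except with probability $Ce^{-cN}$.

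Flipping a good site $x$ from $+1$ to $-1$ increases $\phi_x$ by a fixed positive amount and decreases no $\phi_y$. Hence it increases $\Phi$ by at least $c$ and $X$ by at least $c\delta$. The conditional variance of $\Phi$ is therefore at least $c$ times the number of good sites, which proves the first claim.

A good site has spin $-1$ with a fixed conditional probability $r\in(0,1)$ under $\mu$. Under $\pi_\delta$ this probability is at least $r+2c_2\delta$. Consider the event that there are at least $c_1N$ good sites and that the fraction of minus spins among them is at most $r+c_2\delta$. By Hoeffding's inequality, its $\mu$-probability is at least $1-Ce^{-c\delta^2N}$ and its $\pi_\delta$-probability is at most $e^{-c\delta^2N}$. ∎

The next step is a Gaussian-shift argument of the kind introduced by Le Cam.

**Proposition 4.** *Suppose that $a_L\to\infty$ and the following hold.*

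- **(H1)** $\operatorname{Var}_\mu(U)=O(a_L^2)$.
- **(H2)** *For each fixed $s>0$, $\ \mu(U)-\mu_{1-s/a_L}(U)=O(a_L)$.*
- **(H3)** *Under $\mu$, $\ (\Phi-\mu(\Phi))/a_L$ converges in law to a standard Gaussian $Z$.*

*Then $\|\pi_\delta-\mu\|_{TV}=\operatorname{erf}(\delta a_L/\sqrt8)+o(1)$, uniformly in $\delta\in(0,1]$.*

*Proof.* It suffices to treat subsequences along which $\delta$ converges and $\delta a_L\to s\in[0,\infty]$. If the limit of $\delta$ is positive, Lemma 3 applies. So assume $\delta\to0$.

The difference $X-\delta\Phi$ is a local sum of size $C\delta^2$. By Lemma 1 and (H1), its variance is $O(\delta^4a_L^2)$. Thus $Y=X-\mu(X)$ satisfies $Y/(\delta a_L)\Rightarrow Z$. The density of $\pi_\delta$ with respect to $\mu$ is
$$
f=e^{Y-z},\qquad z=\log\mu(e^Y)=H(\mu|\pi_\delta).
$$

Suppose $s=\infty$. For every $R>0$, Markov's inequality gives
$$
1-\|\pi_\delta-\mu\|_{TV}=\mu(\min(1,f))\le2e^{-R}+\mu(|Y-z|\le R).
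$$
The last term tends to $0$, uniformly in $z$, because $Z$ has a continuous law. So the distance tends to $1$.

Suppose $s<\infty$. By (3.2), (H2) and the monotonicity of $\beta\mapsto\mu_\beta(U)$, both $z$ and $\mu(f\log f)$ are bounded. In particular $f$ is uniformly integrable. Along a subsequence with $z\to z_*$ we get $1=\mathbb E\,e^{sZ-z_*}$, so $z_*=s^2/2$. Therefore
$$
\|\pi_\delta-\mu\|_{TV}=\tfrac12\mu(|f-1|)\to\tfrac12\mathbb E\big|e^{sZ-s^2/2}-1\big|=\operatorname{erf}(s/\sqrt8).\qquad∎
$$

## 4. Away from the critical point

We verify (H1)–(H3) with $a_L=\sqrt{vN}$.

### 4.1 Known low-temperature results

Let $h=0$ and $J>J_c$. For $i=0,1$ and every event $A$ determined by the edges of $B_n$,
$$
|\mathbf P^i_{2n}(A)-\mathbf P_\infty(A)|\le Ce^{-cn}\,\mathbf P_\infty(A).\tag{4.1}
$$
This is ratio weak mixing. It is due to Duminil-Copin, Goswami and Raoufi [12, Corollary 1.4] for $d\ge3$, and to Alexander [13] for $d=2$. A recent simpler proof is in [14]. We also have
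$$
\mathbf P_\infty(0\leftrightarrow\partial B_n,\ 0\not\leftrightarrow\infty)+\mathbf P_\infty(B_n\not\leftrightarrow\infty)\le Ce^{-cn}.\tag{4.2}
$$
For $d\ge3$ this comes from the work of Pisztora and Bodineau [15]; see [12, (1.10)] and [14, §2.2]. For $d=2$ it follows from duality and [16]. We use (4.1) and (4.2) only at the fixed coupling $J$.

By (4.1), $\Delta(n)\le Ce^{-cn}$. Let $\mu^+_{B_n}$ be the plus measure on $B_n$. We have $\mu^+_{B_{2n}}(\sigma_0)\le\mathbf P^1_{2n}(0\leftrightarrow\partial B_n)$ and $\mu^+(\sigma_0)=\mathbf P_\infty(0\leftrightarrow\infty)$. Hence
$$
\mu^+_{B_n}(\sigma_0)-\mu^+(\sigma_0)\le Ce^{-cn}.\tag{4.3}
$$
By FKG this implies $\operatorname{Cov}_{\mu^+}(\sigma_0,\sigma_x)\le Ce^{-c|x|}$.

### 4.2 Proof of (H1) and (H3)

**Lemma 5.** *Let $(J,h)\ne(J_c,0)$. If $S,T$ are sets of at most $k$ bonds at distance $r$, then*
$$
|\operatorname{Cov}_\mu(\sigma_S,\sigma_T)|\le C_ke^{-cr}.
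$$
*If $h>0$ or $J<J_c$, the same bound holds for $\mu_\beta$, uniformly in $\beta\in[\frac12,1]$.*

*Proof.* By (2.1), it suffices to prove exponential decay of $\langle\sigma_x;\sigma_y\rangle$ or, when $h=0$, of $\operatorname{Cov}(\omega_e,\omega_f)$.

*Case $h>0$.* Absorb any boundary condition into the field. By the switching lemma, $\langle\sigma_x;\sigma_y\rangle$ is at most the probability that $x$ is not connected to the ghost vertex in a double random current with sources $\{x,y\}$ and $\emptyset$. Condition on the currents on lattice edges and on their parities on ghost edges. On the event in question, the lattice cluster of $x$ contains $y$, and all ghost currents at its vertices vanish. These requirements are conditionally independent, and each vertex meets its own with probability at most $1/\cosh(\beta h)$. So $\langle\sigma_x;\sigma_y\rangle\le(\cosh\beta h)^{-\operatorname{dist}(x,y)}$.

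*Case $h=0$, $J<J_c$.* The two-point function on $\mathbb Z^d$ decays exponentially [16] and is monotone in $\beta$. The decay transfers to plus boundary conditions by GHS, and to the torus by the Simon–Lieb inequality.

*Case $h=0$, $J>J_c$.* For plus boundary conditions, GHS gives $\operatorname{Cov}_\mu(\sigma_x,\sigma_y)\le\operatorname{Cov}_{\mu^+}(\sigma_x,\sigma_y)$. On the torus, condition on the edges outside a box around $e$ that does not contain $f$. If the box has radius $n$, this gives $\operatorname{Cov}(\omega_e,\omega_f)\le\Delta(n)$. ∎

Lemma 5 gives (H1) and the absolute convergence of the series $v$. Far from the boundary, the joint law of the bond variables converges locally to that under $\mu^+$. On the torus this follows from (4.1) if $h=0$ and $J>J_c$, and from uniqueness of the Gibbs state otherwise. By dominated convergence, $\operatorname{Var}_\mu(\Phi)/N\to v$. Lemma 3 shows that $v>0$.

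If sites $x_1,\dots,x_k$ have diameter $r$, they split into two groups at distance at least $r/k$. In the formula for the joint cumulant of $\phi_{x_1},\dots,\phi_{x_k}$, factorize every moment across the two groups. The resulting expression is zero, and by Lemma 5 the error is at most $C_ke^{-cr/k}$. So every cumulant of $\Phi$ is $O(N)$. The cumulants of $\Phi/\sqrt N$ of order at least three therefore tend to $0$, which proves (H3).

### 4.3 Proof of (H2)

If $h>0$ or $J<J_c$, Lemma 5 gives $\frac d{d\beta}\mu_\beta(U)=\operatorname{Var}_{\mu_\beta}(U)\le CN$ on $[\frac12,1]$, and (H2) follows.

Now let $h=0$ and $J>J_c$. Write $\mu^{J'}$ for the Gibbs measure on $\Lambda$ with coupling $J'$. Let $t$ be a fixed positive multiple of $N^{-1/2}$. We must show that
$$
\sum_{e\in E}\big[\mu^J(\sigma_e)-\mu^{J-t}(\sigma_e)\big]=O(tN).\tag{4.4}
$$
Put $m=\lceil\log^2L\rceil$, and let $x$ be an endpoint of $e$.

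**Bulk edges.** Suppose that we are on the torus or that $B_m(x)\subset\Lambda$. Let $g(J')$ be the mean of $\sigma_e$ in the free Ising model on $B_m(x)$. Then:

- $\mu^{J-t}(\sigma_e)\ge g(J-t)$, by Griffiths' inequality.
- $\mu^J(\sigma_e)\le g(J)+C\Delta(m)$.
- $g'(J)=\sum_f\langle\sigma_e;\sigma_f\rangle\le C+C\sum_{r\ge1}r^{d-1}\Delta(r)\le C$, since $e$ is at the centre of the box.
- $|g''|\le Cm^{2d}$ at every coupling.

Taylor's formula gives
$$
\mu^J(\sigma_e)-\mu^{J-t}(\sigma_e)\le C(e^{-cm}+t+t^2m^{2d})=O(t).
$$

**Edges near a plus boundary.** Suppose $B_m(x)\not\subset\Lambda$. Let $n=4m$ and $D=B_n(x)\setminus\Lambda$. The set $D$ is connected and contains a box of radius $m$. Let $A^\pm$ be the event that $\sigma\equiv\pm1$ on $D$, and let $A=A^+\cup A^-$.

Now let $g(J')$ be the mean of $\sigma_e$ in the free model on $B_{2n}(x)$ conditioned on $A$. By symmetry, conditioning on $A^+$ gives the same value. So Griffiths' inequality yields
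$$
\mu^{J-t}(\sigma_e)\ge g(J-t)\ge g(J)-Ctn^d.
$$
We show in three steps that $g(J)=\mu^J(\sigma_e)+O(e^{-cn})$.

1. Let $O$ be the event that all edges within $D$ are open. Conditioning the Edwards–Sokal coupling on $O$ conditions the spins on $A$. Applying (4.1) to $O$ and to $O\cap\{\omega_e=1\}$ gives $g(J)=\mu^+(\sigma_e\mid A)+O(e^{-cn})$.

2. By FKG and (4.2), $\mu^+(A^-\mid A)=\frac12\mathbf P_\infty(D\not\leftrightarrow\infty\mid O)\le Ce^{-cn}$. So we may replace $A$ by $A^+$.

3. The measure $\mu^J$ lies stochastically between $\mu^+(\cdot\mid A^+)$ and $\mu^+_{B_n(x)}(\cdot\mid A^+)$. By GHS, the response of a magnetization to added positive fields decreases when other positive fields are present. Hence, for each endpoint $y$ of $e$, (4.3) gives
$$
\mu^+_{B_n(x)}(\sigma_y\mid A^+)-\mu^+(\sigma_y\mid A^+)\le\mu^+_{B_n(x)}(\sigma_y)-\mu^+(\sigma_y)\le Ce^{-cn}.
$$
A monotone coupling then gives $\mu^+(\sigma_e\mid A^+)=\mu^J(\sigma_e)+O(e^{-cn})$.

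There are $O(nL^{d-1})$ such edges, and each contributes $O(tn^d)$. Their total is $o(tN)$. This proves (4.4), and part (a) of the theorem follows from Proposition 4. ∎

## 5. The planar critical point

Now $d=2$, $h=0$ and $\sinh2J_c=1$. Put
$$
b=L\sqrt{\log L},\qquad \ell=\lceil L(\log L)^{-1/4}\rceil ,
$$
so that $\ell=o(L)$ and $L^2/\ell=o(b)$. We will show that $\mathcal E$ is asymptotically Gaussian on the scale $b$, and that $\Phi+\kappa\mathcal E$ fluctuates by only $o(b)$.

### 5.1 Known planar results

Write $\langle\cdot\rangle_J$ for the plus state on $\mathbb Z^2$. We parametrize FK measures by $\theta=\log\frac p{1-p}$, with critical value $\theta_c$.

**(P1) Exact correlations** (Onsager, Kaufman; see [17]). The function $u(J)=\langle\sigma_0\sigma_{(1,0)}\rangle_J$ is continuous, and smooth away from $J_c$. It satisfies
$$
u(J_c)=\frac1{\sqrt2},\qquad u'(J)\sim\frac4\pi\log\frac1{|J-J_c|}\quad(J\to J_c).
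$$
For $J\ge J_c$, the diagonal correlation $w(J)=\langle\sigma_0\sigma_{(1,1)}\rangle_J$ is $2/\pi$ times the complete elliptic integral of the second kind with modulus $\sinh^{-2}2J$. Hence
$$
w(J_c+t)=\frac2\pi+\Big(\frac{4\sqrt2}\pi+o(1)\Big)\,t\log\frac1t\qquad(t\downarrow0).
$$

Let $\rho(\theta)=\mathbf P_\infty(\omega_e=1)=\frac p2(1+u)$. Since $dJ/d\theta=p/2$,
$$
\rho'(\theta)\sim\frac{p_c^2}\pi\log\frac1{|\theta-\theta_c|}.\tag{5.1}
$$

**(P2) The critical window.** There is a small $\varepsilon>0$ such that two bounds hold whenever $|\theta-\theta_c|\le2\varepsilon/n$.

- $\Delta(n)\le C/n$.
- Under any boundary condition, $B_{2n}\setminus B_n$ contains an open circuit around the origin with probability at least $c$.

The circuit bound follows from the crossing estimates of Duminil-Copin, Garban and Pete [18, Theorem 1.2], which show that the characteristic length is at least $c/|p-p_c|$. The bound on $\Delta$ at $\theta_c$ follows from Hongler and Smirnov [19], applied in an inscribed disc. It extends up to the characteristic length by Duminil-Copin and Manolescu [20, Theorem 1.6(iii)].

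**(P3) Pfaffian structure at $J_c$** (Boutillier and de Tilière [21, Theorem 2 and §4.2.5], applied to the Peierls contours). Each edge $e$ carries an ordered pair of indices, namely the ends of the corresponding edge of the Fisher graph. Each index $i$ has a position $z_i\in\mathbb C$ within bounded distance of $e$. For a finite set $S$ of edges, put $\eta_S=\prod_{e\in S}\frac{1+\sigma_e}2$. There are a bounded real antisymmetric matrix $M$ and bounded complex numbers $\lambda_i$ such that
$$
\langle\eta_S\rangle_{J_c}=\operatorname{Pf}M_S,\qquad
M_{ij}=\operatorname{Im}\frac{\lambda_i\lambda_j}{z_j-z_i}+o\Big(\frac1{|z_j-z_i|}\Big)\quad\text{as }|z_j-z_i|\to\infty .
$$
Here $M_S$ is the restriction of $M$ to the indices of $S$.

### 5.2 Fluctuations of the energy

Let $x_e$ be the left or lower endpoint of $e$. The *depth* of $e$ is the largest $n$ with $B_n(x_e)\subset\{1,\dots,L\}^2$, or $0$ if there is none. We use the same definition on the torus.

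Suppose that $e$ has depth at least $n\ge1$, and that all edge parameters in $B_n(x_e)$ lie in $[\theta_-,\theta_+]$, where $|\theta_\pm-\theta_c|\le2\varepsilon/n$. Then monotonicity and (P2) give, under any conditioning outside this box,
$$
\rho(\theta_-)-C/n\le\mathbf P(\omega_e=1)\le\rho(\theta_+)+C/n.\tag{5.2}
$$

Both $\mathbf P$ and $\mathbf P_\infty$ dominate the free FK measure on the square $\Lambda$. Gluing the two monotone couplings, we obtain for $|\theta-\theta_c|\le\varepsilon/L$ a coupling $(\omega,\omega')$ of $\mathbf P$ and $\mathbf P_\infty$ with
$$
\Pr(\omega_e\ne\omega'_e)\le C/n\quad\text{for every edge of depth }n\ge1.\tag{5.3}
$$

Write $\omega(Q)=\sum_{e\in Q}\omega_e$, and let $E_m$ be the set of edges of depth at most $m$.

**Lemma 6.** *There is $\alpha>0$ such that, for $|\theta-\theta_c|\le\varepsilon/L$ and $1\le m\le L$,*
$$
\operatorname{Var}\omega(E_m)\le CL^2\big(1+(m/L)^\alpha\log L\big).
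$$
*In particular, $\operatorname{Var}\omega(E)\le Cb^2$ and $\operatorname{Var}\omega(E_\ell)=o(b^2)$, uniformly in such $\theta$.*

*Proof.* For $n=1,2,4,\dots$, the *layer* $n$ consists of the edges with depth in $[n,2n)$. Cut it into *cells* according to the position of $x_e$ in a grid of $n\times n$ squares. Each cell has at most $2n^2$ edges. A layer has at most $CL/n$ cells, and at most $Cj$ of them lie within distance $jn$ of a given cell, for $j\ge1$. Distances are in the sup norm, taken on the torus in the periodic case.

*Step 1: one cell.* For a cell $Q$ let
$$
\psi(t)=\log\mathbf E\,e^{t(\omega(Q)-\mathbf E\omega(Q))},\qquad t_0=\frac{\varepsilon}{n\sqrt{\log L}} .
$$
Then $\psi'(t)$ is the change in the mean of $\omega(Q)$ when the parameter on $Q$ is changed to $\theta+t$. By (5.1) and (5.2), for $|t|\le t_0$,
$$
|\psi'(t)|\le Cn^2\big(t_0\log(1/t_0)+1/n\big)\le C/t_0 .
$$
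So $\psi(\pm t_0)\le C$. Since $y^2\le e^y+e^{-y}$, we get
$$
\operatorname{Var}\omega(Q)\le Cn^2\log L.\tag{5.4}
$$

*Step 2: two cells.* Let $Q,Q'$ be cells of layer $n$ at distance $r\ge100n$. Take $z=x_e$ for some $e\in Q$, and let $R=\lfloor r/4\rfloor$. In the plus case, regard all edges of $\mathbb Z^2$ outside $E$ as open. Let $\mathbf P^\xi$ be the law given a configuration $\xi$ outside $B_R(z)$, and let $\mathbf P^{\max}$ correspond to the all-open $\xi$.

Let $\mathcal C$ be the event that an open circuit in $B_R(z)\setminus B_{2n}(z)$ surrounds $z$. Applying (P2) in disjoint dyadic annuli gives $\mathbf P^\xi(\mathcal C^c)\le C(n/r)^\alpha$ for some $\alpha\in(0,1)$.

Given the outermost such circuit, the law inside it is the same as if all edges on or outside it were open. Hence, by FKG,
$$
\mathbf E^\xi[\omega(Q)\mid\mathcal C]\ge\mathbf E^{\max}\omega(Q).
$$
The boxes $B_n(x_f)$, $f\in Q$, lie in $B_{2n}(z)$. So by (5.2), the conditional mean of $\omega(Q)$ on $\mathcal C^c$ is at least $\mathbf E^{\max}\omega(Q)-Cn$. Therefore, for every $\xi$,
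$$
0\le\mathbf E^{\max}\omega(Q)-\mathbf E^\xi\omega(Q)\le Cn(n/r)^\alpha .
$$
Since $\omega(Q')$ is a function of $\xi$, this bound and (5.4) give
$$
\operatorname{Cov}(\omega(Q),\omega(Q'))\le C(1+r/n)^{-\alpha}\,n^2\log L .
$$
For $r<100n$ the same bound follows directly from (5.4).

*Step 3: summation.* The variance of the number of open edges in layer $n$ is at most
$$
C(L/n)^{2-\alpha}n^2\log L=C(n/L)^\alpha L^2\log L .
$$
The same bound holds for any subset of the layer, because covariances are nonnegative. Now add the standard deviations over dyadic $n\le m$. The $O(L)$ edges of depth $0$ add at most $CL$. ∎

We have $\widehat{\mathcal E}=2\omega(E)/p-|E|$ and $\mathcal E=\mathbf E[\widehat{\mathcal E}\mid\sigma]$. So Lemma 6 gives
$$
\operatorname{Var}_{\mu^{J'}}(\mathcal E)\le Cb^2\qquad\text{for }|J'-J_c|\le c/L.\tag{5.5}
$$
This proves (H1) and (H2) whenever $a_L$ is a constant multiple of $b$.

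Jiang [22] proved a central limit theorem for the critical energy on a cylinder, and expected it for other boundary conditions. We need it for periodic and plus boundary conditions.

**Lemma 7.** *At $J_c$, $\ (\mathcal E-\mu(\mathcal E))/b\Rightarrow\mathcal N(0,8/\pi)$.*

*Proof.* Let $\psi_L$ be the logarithmic moment generating function of $(\omega(E)-\mathbf E\omega(E))/b$ at $\theta_c$. Then
$$
\psi_L'(s)=b^{-1}\big[\mathbf E_{\theta_c+s/b}\,\omega(E)-\mathbf E_{\theta_c}\omega(E)\big].
$$
The edges of $E_\ell$ contribute at most $|s|b^{-2}\sup_\theta\operatorname{Cov}_\theta(\omega(E_\ell),\omega(E))$ in absolute value, where $|\theta-\theta_c|\le|s|/b$. This is $o(1)$ by Lemma 6. By (5.1) and (5.2), the other edges contribute
$$
\frac{(2+o(1))L^2}{b}\Big[\rho(\theta_c+s/b)-\rho(\theta_c)+O(1/\ell)\Big]\longrightarrow\frac{2p_c^2}\pi\,s .
$$
Since $\psi'_L$ is monotone, we may integrate to get $\psi_L(s)\to p_c^2s^2/\pi$ for every $s$. Thus the centred variable $\widehat{\mathcal E}/b$ converges in law to $\mathcal N(0,8/\pi)$. By (2.2), so does the centred variable $\mathcal E/b$. ∎

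### 5.3 Local sums fluctuate like the energy

Let $\mathcal V$ be the space of functions of the four variables $\sigma_e$, $e\ni0$. For $G\in\mathcal V$, write $G_x$ for its translate by $x$.

**Lemma 8.** *There is a linear functional $\chi$ on $\mathcal V$ such that, if $\chi(G)=0$, then at $J_c$*
$$
\Big\|\sum_{x\in\Lambda}\big(G_x-\mu(G_x)\big)\Big\|_{L^1(\mu)}=o(b).
$$

*Proof.* The functions $\eta_S$, with $S$ a set of edges at the origin, form a basis of $\mathcal V$. For two such sets $S,T$ and large $x$, expand $\operatorname{Pf}M_{S\cup(T+x)}$ over pairings. The number of pairs joining $S$ to $T+x$ is even. Pairings with no such pair give $\langle\eta_S\rangle\langle\eta_{T+x}\rangle$, and those with four or more give $O(|x|^{-4})$. Pairings with exactly two give
$$
\sum_{i<j}\sum_{k<l}A^S_{ij}\,A^{T+x}_{kl}\,(M_{il}M_{jk}-M_{ik}M_{jl}).
$$
Here $i,j$ are indices of $S$, and $k,l$ are indices of $T+x$. The coefficients $A^S_{ij}=\partial\operatorname{Pf}M_S/\partial M_{ij}$ are signed sub-Pfaffians, and are bounded.

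The real bilinear form $(\lambda,\lambda')\mapsto\operatorname{Im}(\lambda\lambda'/x)$ on $\mathbb C$ has determinant $-|x|^{-2}$. So (P3) gives
$$
M_{il}M_{jk}-M_{ik}M_{jl}=\frac{\operatorname{Im}(\bar\lambda_i\lambda_j)\operatorname{Im}(\bar\lambda_k\lambda_l)+o(1)}{|x|^2}.
$$
Define $\chi(\eta_S)=\sum_{i<j}A^S_{ij}\operatorname{Im}(\bar\lambda_i\lambda_j)$, and extend linearly. Then
$$
\langle\eta_S;\eta_{T+x}\rangle_{J_c}=\big(\chi(\eta_S)\chi(\eta_{T+x})+o(1)\big)|x|^{-2}.
$$
Consequently, $\chi(G)=0$ implies $\langle G;G_x\rangle_{J_c}=o(|x|^{-2})$.

It remains to pass to finite volume. Let $\Lambda'=\{x:B_\ell(x)\subset\{1,\dots,L\}^2\}$. In the plane, $\sum_{\Lambda'}G_x$ has variance $o(L^2\log L)=o(b^2)$. By (2.2), so does $\sum_{\Lambda'}\widehat G_x$.

Under the coupling (5.3), the finite-volume and plane versions of $\sum_{\Lambda'}\widehat G_x$ differ by $O(L^2/\ell)=o(b)$ in $L^1$. By (2.1) and Lemma 6, the remainder $\sum_{\Lambda\setminus\Lambda'}\widehat G_x$ has variance $O(\operatorname{Var}\omega(E_\ell))=o(b^2)$ under $\mathbf P$. A second use of (2.2) completes the proof. ∎

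Let $\mathsf e=\sigma_0\sigma_{(1,0)}+\sigma_0\sigma_{(0,1)}$, so that $\sum_x\mathsf e_x=\mathcal E+O(L)$. If $\chi(\mathsf e)$ were zero, Lemma 8 would contradict Lemma 7. So there is a unique real $k$ such that
$$
G=\phi_0+k\,\mathsf e\quad\text{satisfies}\quad\chi(G)=0 .
$$
This $k$ does not depend on the boundary condition. Lemmas 7 and 8 give
$$
(\Phi-\mu(\Phi))/b\Rightarrow\mathcal N(0,8k^2/\pi).\tag{5.6}
$$

### 5.4 The constant

We show that $k=\kappa$ by computing the response of $\langle\phi_0\rangle_J$ to a change of $J$ in two ways. Put $t=1/b$. The function $\phi_0$ is always the one defined with coupling $J_c$.

**First computation.** Work on the torus, and let $T_L=b^{-1}\sum_x(G_x-\mu(G_x))$. It tends to $0$ in $L^1(\mu)$. It is bounded in $L^2(\mu)$ by Lemma 1 and (5.5). Hence it tends to $0$ in $L^{3/2}(\mu)$.

By Jensen's inequality, the density of $\mu^{J_c-t}$ with respect to $\mu$ is at most $e^{-t(\mathcal E-\mu(\mathcal E))}$. By (5.5), this is bounded in $L^3(\mu)$. Hölder's inequality gives $\mu^{J_c-t}(T_L)\to0$, that is,
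$$
\mu^{J_c-t}(G)-\mu^{J_c}(G)=o(b/L^2).
$$
By translation invariance and (5.3), replacing the torus by the plane costs $O(1/L)=o(b/L^2)$. Since $b/L^2\sim t\log(1/t)$ and $\langle\mathsf e\rangle_J=2u(J)$, (P1) yields
$$
\langle\phi_0\rangle_{J_c-t}-\langle\phi_0\rangle_{J_c}=\Big(\frac{8k}\pi+o(1)\Big)\,t\log\frac1t .\tag{5.7}
$$

**Second computation.** Let $J=J_c-t$, and define $J^*$ by $\sinh2J\sinh2J^*=1$. Then $J^*=J_c+t+O(t^2)$. Replacing $J_c$ by $J$ in the definition of $\phi_0$ changes it by $O(t)$. Kramers–Wannier duality states that
$$
\Big\langle\prod_{e\in S}e^{-2J\sigma_e}\Big\rangle_J=\Big\langle\prod_{e\in S}\sigma_{e^*}\Big\rangle_{J^*},
$$
where $e^*$ is the edge dual to $e$.

In case (O), the two dual edges are adjacent sides of a square. So $\langle\phi_0\rangle_J=w(J^*)+O(t)$. Comparing (P1) with (5.7) gives $8k/\pi=4\sqrt2/\pi$, so $k=1/\sqrt2$.

In case (S), use $e^{-J\sigma_e}=(1+e^{-2J\sigma_e})/(2\cosh J)$. Let $s_1,\dots,s_4$ be the spins around a dual square, in cyclic order, with $s_5=s_1$. Then
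$$
\langle\phi_0\rangle_J=(2\cosh J)^{-4}\Big\langle\prod_{i=1}^4(1+s_is_{i+1})\Big\rangle_{J^*}+O(t).
$$
The product equals $2(1+\sum_{i<j}s_is_j+s_1s_2s_3s_4)$. Spins on a common face of a planar graph have Pfaffian correlations [23], so $\langle s_1s_2s_3s_4\rangle=2u^2-w^2$. Also $(2\cosh J_c)^2=2(1+\sqrt2)$. Thus
$$
\langle\phi_0\rangle_J=\frac{(1+4u+2u^2+2w-w^2)(J^*)}{2(1+\sqrt2)^2}+O(t).
$$
Comparing (P1) with (5.7) now gives
$$
\frac{8k}\pi=\frac{1}{2(1+\sqrt2)^2}\Big[(4+2\sqrt2)\frac4\pi+\Big(2-\frac4\pi\Big)\frac{4\sqrt2}\pi\Big],
\qquad\text{so}\qquad k=\frac{1+\sqrt2-\sqrt2/\pi}{(1+\sqrt2)^2}.
$$

In both cases $k=\kappa>0$. By (5.5) and (5.6), hypotheses (H1)–(H3) hold with $a_L=\kappa\sqrt{8/\pi}\;L\sqrt{\log L}$. Proposition 4 gives part (b) of the theorem. ∎

## References

1. A. Procacci, B. Scoppola, E. Scoppola, *Probabilistic Cellular Automata for low temperature Ising model*, arXiv:1606.03638.
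2. P. Dai Pra, B. Scoppola, E. Scoppola, *Sampling from a Gibbs measure with pair interaction by means of PCA*, J. Stat. Phys. 149 (2012).
3. P. Dai Pra, B. Scoppola, E. Scoppola, *Fast mixing for the low temperature 2D Ising model through irreversible parallel dynamics*, J. Stat. Phys. 159 (2015).
4. V. Apollonio, R. D'Autilia, B. Scoppola, E. Scoppola, A. Troiani, *Shaken dynamics: an easy way to parallel Markov Chain Monte Carlo*, arXiv:1904.06257.
5. S. Handa, K. Kamakura, Y. Kamijima, A. Sakai, *Finding optimal solutions by stochastic cellular automata*, arXiv:1906.06645.
6. H. Duminil-Copin, *Lectures on the Ising and Potts models on the hypercubic lattice*, arXiv:1707.00520.
7. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
8. J. Ginibre, *General formulation of Griffiths' inequalities*, Comm. Math. Phys. 16 (1970).
9. C. M. Newman, *Normal fluctuations and the FKG inequalities*, Comm. Math. Phys. 74 (1980).
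10. J. L. Lebowitz, *Coexistence of phases in Ising ferromagnets*, J. Stat. Phys. 16 (1977).
11. M. Aizenman, G. Grimmett, *Strict monotonicity for critical points in percolation and ferromagnetic models*, J. Stat. Phys. 63 (1991).
12. H. Duminil-Copin, S. Goswami, A. Raoufi, *Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature*, Comm. Math. Phys. 374 (2020); arXiv:1808.00439.
13. K. S. Alexander, *On weak mixing in lattice models*, Probab. Theory Related Fields 110 (1998).
14. T. S. Gunaratnam, C. Panagiotis, R. Panis, F. Severo, *Supercritical sharpness for Ising double random currents*, arXiv:2610.20583.
15. A. Pisztora, *Surface order large deviations for Ising, Potts and percolation models*, Probab. Theory Related Fields 104 (1996); T. Bodineau, *Slab percolation for the Ising model*, ibid. 132 (2005).
16. M. Aizenman, D. Barsky, R. Fernández, *The phase transition in a general class of Ising-type models is sharp*, J. Stat. Phys. 47 (1987).
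17. B. M. McCoy, T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press, 1973.
18. H. Duminil-Copin, C. Garban, G. Pete, *The near-critical planar FK-Ising model*, Comm. Math. Phys. 326 (2014).
19. C. Hongler, S. Smirnov, *The energy density in the planar Ising model*, Acta Math. 211 (2013).
20. H. Duminil-Copin, I. Manolescu, *Planar random-cluster model: scaling relations*, Forum Math. Pi 10 (2022); arXiv:2011.15090.
21. C. Boutillier, B. de Tilière, *The critical Z-invariant Ising model via dimers: locality property*, Comm. Math. Phys. 301 (2011); arXiv:0902.1882.
22. J. Jiang, *A CLT for the total energy of the two-dimensional critical Ising model*, arXiv:1908.06704.
23. J. Groeneveld, R. J. Boel, P. W. Kasteleyn, *Correlation-function identities for general planar Ising systems*, Physica A 93 (1978).
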